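\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\bigskip\noindent\refstepcounter{para}\textbf{\thepara.#1}\ }
\newcommand{\proof}{\par\noindent\textbf{Proof. }}
\newcommand{\qed}{{\hfill$\blacksquare$}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\sgn}{\mathrm{sign}\,}

\begin{document}

\title{Fewnomial Systems with $n+3$ Monomials, Line Arrangements and Jacobian Curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that $n$ real polynomial equations in $n\geq2$ variables with a total of $n+3$ monomials have at most
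$2n^2+1+\lfloor n(n+2)/4\rfloor$ non-degenerate positive solutions. For every $n\geq 3$ this improves the bounds of Bihan--Sottile and Wang--Wang. A rule of signs for the affine relations between the exponents lowers the leading coefficient further, from $\frac94$ to as little as $\frac32$. For two equations with five monomials and primitive support the maximal number of non-degenerate real solutions is shown to lie between $14$ and $17$, where the general bound of Bates, Bihan and Sottile gives $115$. For supports that are not in convex position it is $14$ or $15$. The exact maxima are not determined.
\end{abstract}

\section{Introduction}

By Descartes' rule a real polynomial in one variable with $k+2$ terms has at most $k+1$ positive roots. Khovanskii \cite{K} proved that in several variables, too, the number of terms limits the number of positive solutions. Since then it has been a central problem of fewnomial theory to find the maximal number $\Xi_{n,k}$ of non-degenerate positive solutions of $n$ equations in $n$ variables which together involve $n+k+1$ monomials. Here a solution is \emph{non-degenerate} if the Jacobian matrix of the system is invertible at it, and the exponents may be real.

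The case $k=1$ is well understood: $\Xi_{n,1}=n+1$ by \cite{B1}, and \cite{BDF} gives an optimal rule of signs. The present paper concerns the next case, $k=2$. Bihan and Sottile \cite{BS} proved
$$
\Xi_{n,2}\,\leq\,2n^2+\left\lfloor\tfrac12(n+1)(n+3)\right\rfloor .
$$
El Hilany \cite{EH} showed $\Xi_{2,2}\geq7$. Recently Wang and Wang \cite{WW} proved $\Xi_{2,2}=8$, as well as a general bound which for $k=2$ reads $\Xi_{n,2}\leq3n^2$. The lower bound $\Xi_{n,2}\geq\binom{n+2}{2}$ is in \cite{B3,WW}, and \cite{B2} gives upper bounds that depend on sign data of the system.

In Theorem \ref{thm:main} we prove, for $n\geq2$,
\begin{equation}\label{eq:main}
\Xi_{n,2}\,\leq\,2n^2+1+\left\lfloor\tfrac14\,n(n+2)\right\rfloor .
\end{equation}
The three upper bounds compare as follows.
$$
\begin{array}{l|rrrr|c}
n&3&4&5&10&n\to\infty\\ \hline
\textrm{\cite{BS}}&30&49&74&271&2.5\,n^2\\
\textrm{\cite{WW}}&27&48&75&300&3\,n^2\\
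\textrm{(\ref{eq:main})}&22&39&59&231&2.25\,n^2
\end{array}
$$

The signs in the affine relations between the exponents have an effect on the leading term of our estimate. Let $q$ be the least number of negative coefficients in a non-zero affine relation; thus $1\leq q\leq\frac12(n+2)$. Theorem \ref{thm:signs} bounds the number of non-degenerate positive solutions by
\begin{equation}\label{eq:signs}
\tfrac32\,n^2+2(q-1)(n+1-q)+\tfrac12\,nq+5(n+2)\sqrt n\,.
\end{equation}
For instance, this is $(\frac32+o(1))n^2$ as soon as one of the exponents lies in the convex hull of the others.

One may also count solutions in all orthants at once. For this one takes a \emph{primitive} support, i.e.\ integer exponents whose differences generate $\ZZ^n$. With $n+2$ monomials the sharp bound is $2n+1$; see \cite{BeBS}. For two equations with five monomials the general bound of Bates, Bihan and Sottile \cite{BBS} is $115$. Theorem \ref{thm:real} reduces this to $17$, and to $15$ if the exponents are not the vertices of a convex pentagon. Example \ref{ex:fourteen} has $14$ real solutions.

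All arguments take place in a real projective plane with $n+3$ lines. Section \ref{sec:gale} recalls from \cite{BS} how the solutions become the zeros of a map $\Psi$ from a cell of this arrangement to $\RR^2$. The critical points of $\Psi$ form a curve $J$ of degree $n$. As in \cite{K,BS} we apply Rolle's theorem first on a level curve and then on $J$; a smooth model of the Jacobian hypersurface is also the basis of the general bound in \cite{WW}. Our gain comes from following $J$ \emph{outside} the cell. Each time $J$ leaves the cell and returns, it spends either a critical point or at least four of its intersections with the lines. Section \ref{sec:cells} prepares this with an index count, and Sections \ref{sec:gaps} and \ref{sec:signs} derive (\ref{eq:main}) and (\ref{eq:signs}). Section \ref{sec:rotation} replaces the first use of Rolle's theorem by an exact formula, which is applied to five monomials in Section \ref{sec:five}.

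These results improve the known bounds, but they do not settle the problem of finding the exact maxima. Two questions stand out.

\textbf{Q1.} The leading coefficient in (\ref{eq:signs}) reaches $\frac94$ only when all affine relations have about as many positive as negative coefficients. \emph{Is $\Xi_{n,2}\leq(\frac32+o(1))n^2$?}

\textbf{Q2.} \emph{Can two equations with five monomials and primitive support have more than $14$ non-degenerate solutions in $(\RR^*)^2$?}

\section{The Gale dual plane and the Jacobian curve.}
\label{sec:gale}

\para{ Notation.}\label{notation}
Throughout, $n\geq2$ and $N=n+3$. We consider exponents $\cA=(\va_1,\ldots,\va_N)$ in $\RR^n$, a real $n\times N$-matrix $C=(c_{ji})$ and, for a sign vector $\epsilon\in\{\pm1\}^N$, the system
\begin{equation}\label{eq:system}
\sum_{i=1}^N c_{ji}\,\epsilon_i\,\vx^{\va_i}=0\qquad(j=1,\ldots,n),\qquad \vx\in\RR_{>0}^n\,.
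\end{equation}
We assume that $C$ has rank $n$ and that $\cA$ affinely spans $\RR^n$, since otherwise there are no non-degenerate solutions. Put
$$
V=\{\beta\in\RR^N\;|\;\textstyle\sum_i\beta_i=0\}\,,\qquad
\LL=\{\beta\in V\;|\;\textstyle\sum_i\beta_i\va_i=0\}\,.
$$
Then $\dim\LL=2$. Let $\vb_i\in\LL^\vee$ be the linear form $\beta\mapsto\beta_i$.

Let $\PP$ be the projective plane of $\ker C$. The $i$-th coordinate restricts to a linear form $\ell_i$ on $\ker C$, with zero set $L_i\subset\PP$. On the complement of the $L_i$ we define
$$
\Psi=\sum_{i=1}^N\vb_i\log|\ell_i|\;\in\LL^\vee\,,\qquad
\psi_\beta=\sum_{i=1}^N\beta_i\log|\ell_i|\quad\textrm{for }\beta\in V\,.
$$
Let $\Delta_\epsilon\subset\PP$ be the set where $(\ell_1,\ldots,\ell_N)$ has sign vector $\pm\epsilon$.

\para{ Proposition.}\label{prop:gale}
(cf. \cite{BS} \S2) \textit{The map $\vx\mapsto[\epsilon_1\vx^{\va_1}:\ldots:\epsilon_N\vx^{\va_N}]$ is a bijection from the non-degenerate solutions of (\ref{eq:system}) to the non-degenerate zeros of $\Psi$ in $\Delta_\epsilon$.}

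\proof
In logarithmic coordinates this map identifies $\RR^n_{>0}$ with the subspace of $\RR^N/\RR(1,\ldots,1)$ annihilated by $\LL$. Both sets in the statement consist of the points where this submanifold of the $\epsilon$-orthant meets $\PP$ transversally.
\qed

\para{}\label{log forms}
Non-degenerate solutions persist under small changes of $C$ and $\cA$. So in proving upper bounds we may take $\ker C$ and the plane $\LL\subset V$ in general position. In particular the $L_i$ are lines, no three of which meet, and the $\vb_i$ are pairwise independent. For each $j$ there is then, up to a scalar, one non-zero $\beta^{(j)}\in\LL$ with $j$-th entry $0$, and its other entries are non-zero. We write $\psi_j$ for $\psi_{\beta^{(j)}}$. Note that $\psi_j$ is singular only along the $n+2$ lines $L_i$ with $i\neq j$.

On the complexification of $\PP$ let $\cE$ be the rank $2$ bundle of $1$-forms with logarithmic poles along $L_1,\ldots,L_N$. Its determinant has degree $N-3=n$. For $\beta\in V$ the form $d\psi_\beta$ is a section of $\cE$.

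\para{ Definition.}
The \emph{Jacobian curve} $J$ is the zero locus of the section $d\psi_\beta\wedge d\psi_{\beta'}$ of $\bigwedge^2\cE$, where $\beta,\beta'$ is a basis of $\LL$. Off the lines its real points are the critical points of $\Psi$.

\para{ Proposition.}\label{prop:generic}
\textit{For $\LL$ in general position the following hold.
\begin{enumerate}
\item $J$ is a smooth curve of degree $n$. It meets each $L_i$ transversally and passes through no point $L_i\cap L_j$. At each point of $J$ the evaluation map from $\LL$ to the fiber of $\cE$ has rank $1$.
\item Off its $n+2$ polar lines the form $d\psi_j$ has exactly $\binom n2$ complex zeros. They are non-degenerate, they lie on $J$, and none lies on $L_j$.
\item The restriction of $d\psi_j$ to $J$ has exactly $2n^2-n$ complex zeros, counted with multiplicity.
\end{enumerate}}

\proof
At any point one obtains a local basis of $\cE$ of the form $d\log(\ell_i/\ell_k)$, $d\log(\ell_j/\ell_k)$, by including the lines through that point among $L_i,L_j$. So the sections $d\psi_\beta$, $\beta\in V$, generate $\cE$. Hence the evaluation of a pair of such sections at a point is a submersion onto $\cE\oplus\cE$. The dependent pairs form a hypersurface in $\cE\oplus\cE$, which is smooth away from the zero section, and the zero section has codimension $4$. Statement 1 follows from generic smoothness, applied on the plane, on each line and at each point $L_i\cap L_j$.

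The same argument applies to the bundle of logarithmic forms for the $n+2$ lines other than $L_j$. A general section has only simple zeros, none on any of the $N$ lines. The total Chern class of this bundle is $(1-h)^{3-(n+2)}$, with $h$ the class of a line. So the number of zeros is $\binom n2$; cf.\ \cite{CHKS,V}. This proves 2.

The restriction of $d\psi_j$ to $J$ has exactly $n(n+2)$ poles, all simple. The canonical class of $J$ has degree $n(n-3)$. The sum of these two numbers is $2n^2-n$.
\qed

\para{}\label{translation}
Multiplying the columns of $C$ by positive numbers near $1$ rescales the $\ell_i$. This leaves the lines and the curve $J$ unchanged and adds an arbitrary small constant to $\Psi$. By Sard's theorem we may therefore assume that $\Psi$ has no zero on $J$. Likewise, for finitely many given $\beta\in\LL\setminus\{0\}$, we may assume that $0$ is a regular value of $\psi_\beta$, of its restriction to $J$, and, if $\beta_j=0$, of its restriction to $L_j$. We do so from now on. Unless stated otherwise, $J$ will mean the real curve.

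\section{Level curves and critical points in a cell.}
\label{sec:cells}

\para{}
Let $\beta\in\LL$ be non-zero. The lines $L_i$ with $\beta_i\neq0$ divide $\PP$ into open convex polygons, which we call the \emph{cells of $\beta$}. We call a vertex $L_i\cap L_j$ \emph{mixed} if $\beta_i\beta_j<0$. Every cell has an even number of mixed vertices.

\para{ Proposition.}\label{prop:index}
\textit{Let $\Delta$ be a cell of $\beta$ with $2m$ mixed vertices.
\begin{enumerate}
\item The curve $\psi_\beta=0$ in $\Delta$ has one end at each mixed vertex and no other ends.
\item If the critical points of $\psi_\beta$ in $\Delta$ are non-degenerate, and $e$ of them are extrema and $s$ of them saddles, then $e-s=1-m$.
\end{enumerate}}

\proof
Work in an affine chart containing the closure of $\Delta$, with signs chosen so that the relevant $\ell_i$ are positive on $\Delta$. At a boundary point which is not a mixed vertex $\psi_\beta$ tends to $+\infty$ or to $-\infty$. Near a mixed vertex use $\log\ell_i$ and $\log\ell_j$ as coordinates. There $\psi_\beta$ differs from $\beta_i\log\ell_i+\beta_j\log\ell_j+\mathrm{const}$ by a function which tends to $0$ together with its derivatives. This gives exactly one end.

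For 2 we follow the gradient $\sum_i\beta_i\nabla\ell_i/\ell_i$ along a closed curve near the boundary. Along the side $L_i$ its direction is close to that of $\beta_i\nabla\ell_i$. Near a vertex $L_i\cap L_j$ its direction is close to a positive combination of $\beta_i\nabla\ell_i$ and $\beta_j\nabla\ell_j$. So at a vertex with exterior angle $\theta$ it turns, in the limit, through $\theta-\pi$ if the vertex is mixed and through $\theta$ otherwise. The total rotation is $2\pi(1-m)$. It equals $2\pi$ times the sum of the indices of the critical points.
\qed

\para{ Corollary.}\label{cor:saddles}
\textit{If $\beta^{(j)}$ has $p$ positive and $q$ negative entries, then $\psi_j$ has at most $(p-1)(q-1)$ saddles in the whole real plane.}

\proof
The $p+q=n+2$ lines form $\binom{n+2}2+1$ cells. Each of the $pq$ mixed vertices belongs to four cells. So the total numbers $e$ and $s$ of extrema and saddles satisfy $e-s=\binom{n+2}2+1-2pq$. By Proposition \ref{prop:generic} also $e+s\leq\binom n2$. Hence $s\leq pq-n-1=(p-1)(q-1)$.
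\qed

\section{Arcs and gaps of the Jacobian curve.}
\label{sec:gaps}

\para{}\label{setup}
Fix a non-empty $\Delta=\Delta_\epsilon$ and let $S$ be the number of zeros of $\Psi$ in $\Delta$. In this section and the next we put $\beta=\beta^{(N)}$ and $\psi=\psi_N$. Let $\Delta'$ be the cell of $\beta$ which contains $\Delta$.

The points where $J$ crosses $L_1,\ldots,L_{N-1}$ will be called \emph{poles}. There are at most $n$ on each line. An \emph{arc} is a non-compact component of $J\cap\Delta'$. From each circle of $J$ that contains an arc we remove the arcs, and we call the remaining closed intervals \emph{gaps}. There are as many gaps as arcs. The two end points of a gap are poles and are counted among its poles.

\para{ Proposition.}\label{prop:rolle}
\textit{Let $k$ be the number of arcs and $Z$ the number of critical points of $\psi|_J$ in $\Delta'$. Then $S\leq n+1+k+Z$.}

\proof
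Let $\Gamma$ be the smooth curve $\psi=0$ in $\Delta$. We first count its ends. If $L_N$ does not meet $\Delta'$, there are at most $n+2$ by Proposition \ref{prop:index}. Otherwise at most $n+1$ vertices of $\Delta'$ are vertices of $\Delta$, and the other ends of $\Gamma$ are the zeros of $\psi$ on the segment $L_N\cap\Delta'$. The restriction of $d\psi$ to $L_N$ has $n+2$ simple poles and hence $n$ zeros. So $\psi$ has at most $n+1$ zeros on this segment. In both cases $\Gamma$ has at most $2n+2$ ends, and therefore at most $n+1$ non-compact components.

Extend $\beta$ to a basis $\beta,\beta'$ of $\LL$. Between consecutive zeros of $\psi_{\beta'}$ on $\Gamma$ lies a critical point of $\psi_{\beta'}|_\Gamma$, i.e.\ a point of $J$. Thus $S\leq n+1+\sharp(\Gamma\cap J)$. The points of $\Gamma\cap J$ are zeros of $\psi$ on $J\cap\Delta'$. By Rolle's theorem there are at most $k+Z$ of these.
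\qed

\para{ Proposition.}\label{prop:gaps}
\textit{\begin{enumerate}
\item A gap has either an even number of poles on each of the $n+2$ lines, or an odd number on each.
\item If two consecutive poles of a gap lie on $L_i$ and $L_j$ and $\beta_i\beta_j>0$, then $\psi|_J$ has a critical point between them.
\end{enumerate}}

\proof
Lift the gap to the sphere which doubly covers $\PP$. At a pole on $L_i$ the form $\ell_i$ changes sign and the others do not. Just before and just after the gap the curve is in $\Delta'$. So along the gap the sign vector of $(\ell_1,\ldots,\ell_{N-1})$ is multiplied by $+1$ or by $-1$. This proves 1. In the situation of 2 the function $\psi$ tends to the same infinity at both poles.
\qed

\para{ Theorem.}\label{thm:main}
\textit{A system of $n\geq2$ equations in $n$ variables with a total of $n+3$ monomials, with real coefficients and real exponents, has at most
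$$
2n^2+1+\left\lfloor\tfrac14\,n(n+2)\right\rfloor
$$
non-degenerate positive solutions.}

\proof
Since $n+2\geq4$, a gap with fewer than four poles has exactly two, and they lie on the same line. Such a gap contains a critical point of $\psi|_J$. These critical points lie outside $\Delta'$, so by Proposition \ref{prop:generic} there are at most $2n^2-n-Z$ such gaps. There are at most $n(n+2)$ poles, hence at most $\lfloor n(n+2)/4\rfloor$ other gaps. Therefore
$$
k+Z\,\leq\,2n^2-n+\left\lfloor\tfrac14\,n(n+2)\right\rfloor ,
$$
and the result follows from Propositions \ref{prop:gale} and \ref{prop:rolle}.
\qed

\section{A rule of signs for the leading term.}
\label{sec:signs}

\para{}
Among the $2n^2-n$ zeros of $d\psi|_J$ are the $\binom n2$ zeros of $d\psi$ itself. When $\beta$ has few negative entries, only few of these can lie close to $\Delta'$. To make this precise we lift the lines $L_1,\ldots,L_{N-1}$ to great circles on the sphere and fix a lift of $\Delta'$. The \emph{level} of a point of the sphere is the number of great circles that strictly separate it from this lift. The following estimate is of a kind familiar from the theory of $k$-sets; cf.\ \cite{AG}.

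\para{ Proposition.}\label{prop:levels}
\textit{For $d\geq1$ at most $1+(n+2)(4d-3)$ cells on the sphere have level $\leq d$.}

\proof
A cell of level $r\geq1$ has an edge of level $r-1$, as one sees by walking along a general shortest path towards $\Delta'$. Different cells give different edges. Two edges of level $\leq d-1$ on the same great circle are separated by at most $2d-2$ of the other circles. So each of the $n+2$ circles carries at most $2(2d-2)+1$ such edges.
\qed

\para{ Theorem.}\label{thm:signs}
\textit{In the situation of Theorem \ref{thm:main} let $q$ be the least number of negative coefficients in a non-zero affine relation between the exponents. Then the number of non-degenerate positive solutions is at most}
$$
\tfrac32\,n^2+2(q-1)(n+1-q)+\tfrac12\,nq+5(n+2)\sqrt n\,.
$$

\proof
Take a relation with $q$ negative entries. If it has no zero entry, rotate it in $\LL$ until it has one. By minimality it still has $q$ negative entries. After renumbering, its $N$-th entry is $0$. Replace any other zero entries by small positive numbers, adjusting one non-zero entry so that the sum remains $0$. This shows that the perturbation in \ref{log forms} can be chosen so that $\beta=\beta^{(N)}$ has $q$ negative and $n+2-q$ positive entries.

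Put $d=\lceil\sqrt n/3\rceil$; then $2d<n+2$. Call a cell of $\beta$ \emph{near} if it has a lift of level $\leq d$. In each cell $e\leq s+1$ by Proposition \ref{prop:index}. By Corollary \ref{cor:saddles} and Proposition \ref{prop:levels} the near cells therefore contain at most
$$
M\,=\,2(q-1)(n+1-q)+1+(n+2)(4d-3)
$$
critical points of $\psi$. By Proposition \ref{prop:generic} the form $d\psi|_J$ has at most $2n^2-n-\binom n2=\frac12(3n^2-n)$ zeros which are not zeros of $d\psi$. So the near cells contain at most $\frac12(3n^2-n)+M$ critical points of $\psi|_J$. Of these, $Z$ lie in $\Delta'$.

We now count three kinds of gaps. First, at most $n(n+2)/(2d+1)$ gaps have more than $2d$ poles. Every other gap has an even number of poles on each line. So it returns to the chosen lift of $\Delta'$ and passes through near cells only. Hence, secondly, at most $\frac12(3n^2-n)+M-Z$ of these gaps contain a critical point of $\psi|_J$. Thirdly, in each remaining gap the signs of the $\beta_i$ at consecutive poles alternate, by Proposition \ref{prop:gaps}. Such a gap has at least one pole on the lines with $\beta_i<0$, and hence, by parity, at least two. So there are at most $nq/2$ gaps of the third kind.

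Proposition \ref{prop:rolle} now gives
$$
S\,\leq\,n+1+\tfrac12(3n^2-n)+M+\tfrac12\,nq+\frac{n(n+2)}{2d+1}\,.
$$
The terms other than $\frac32n^2+2(q-1)(n+1-q)+\frac12nq$ add up to
$$
\tfrac12\,n+2+(n+2)\Bigl(4d-3+\frac n{2d+1}\Bigr)\,\leq\,(n+2)\bigl(2+\tfrac{17}6\sqrt n\bigr)\,\leq\,5(n+2)\sqrt n\,.
$$
\qed

\section{The number of solutions as a sum of rotation numbers.}
\label{sec:rotation}

\para{}\label{angles}
We return to the arrangement of all $N$ lines. From now on the words \emph{cell}, \emph{pole} and \emph{arc} refer to this arrangement. Fix a cell $\Delta$, and orient $\Delta$ and $\LL^\vee$. Let $\cJ$ be the Jacobian determinant of $\Psi$ in oriented coordinates. We orient $J\cap\Delta$ by the tangent vector $(\partial_2\cJ,-\partial_1\cJ)$, i.e.\ so that $\cJ>0$ on its left.

Let $A$ be a component of $J\cap\Delta$, with oriented parameter $t$. Along $A$ the vector $\Psi$ is non-zero and the image of the differential of $\Psi:\Delta\to\LL^\vee$ is a line. Let $\varphi(t)$ be a continuous determination of the angle of that vector, and $\alpha(t)$ one of the angle of that line. Then
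\begin{equation}\label{eq:velocity}
\frac{d\Psi}{dt}\,=\,K(t)\,(\cos\alpha(t),\sin\alpha(t))
\end{equation}
for some real function $K$. We call the zeros of $K$ \emph{cusps}.

Suppose $A$ is an arc with an end on $L_i$. Near this end $\Psi$ equals $\vb_i\log|\ell_i|$ plus a regular function. So $\varphi$ and $\alpha$ both converge, modulo $\pi$, to the angle of $\vb_i$.

\para{ Definition.}
The \emph{rotation number} $\iota(A)$ is the increase of $(\varphi-\alpha)/\pi$ along $A$. It is an integer, both for arcs and for closed components.

\bigskip

The next formula is in the spirit of the classical relation between the Euler characteristic of a surface and the rotation of the fold curves of a map to the plane; see \cite{L}.

\para{ Theorem.}\label{thm:rotation}
\textit{The number of zeros of $\Psi$ in $\Delta$ equals $1+\sum_A\iota(A)$, where $A$ runs over the components of $J\cap\Delta$.}

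\proof
Choose oriented linear coordinates on $\LL^\vee$ and write $\Psi=(f,g)$. We take $f=\psi_\beta$ with $\beta$ general, so that all $\beta_i$ are non-zero and, as in Proposition \ref{prop:generic}, the critical points of $f$ are non-degenerate. Let $\Gamma$ be the curve $f=0$ in $\Delta$. It has $2m$ ends. At each end $g$ tends to $\pm\infty$, because the $\vb_i$ are pairwise independent.

The points of $\Gamma\cap J$ cut $\Gamma$ into pieces on which $g$ is monotone. If $g$ runs from $g_-$ up to $g_+$ on such a piece, it has $\frac12(\sgn g_+-\sgn g_-)$ zeros there. Put $\delta=1$ at the local maxima and $\delta=-1$ at the local minima of $g|_\Gamma$. Summing over the pieces and using Proposition \ref{prop:index} we find that the number of zeros of $\Psi$ is
\begin{equation}\label{eq:count}
m+\sum_{\Gamma\cap J}\delta\,\sgn g\;=\;1+\sum_{\Gamma\cap J}\delta\,\sgn g\,-\,(e-s)\,.
\end{equation}

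The vector $\Psi(t)$ is vertical exactly at the points of $\Gamma\cap J$. Near such a point take oriented coordinates $(f,\xi)$. Then $\cJ=\partial_\xi g$, and $df/dt$ has the sign of $\partial_\xi^2g$. It is non-zero by \ref{translation}, so its sign is $-\delta$. Hence $d\varphi/dt=-g^{-1}df/dt$ has the sign of $\delta g$.

The line with angle $\alpha(t)$ is vertical exactly at the critical points of $f$. Near such a point take oriented coordinates $(\eta,g)$. Then $\cJ=\partial_\eta f$, the curve $J$ is oriented by $(\partial_\eta\partial_gf,\,-\partial_\eta^2f)$, and the line is spanned by $(\partial_gf,1)$. So $d\alpha/dt$ is a positive multiple of
\begin{equation}\label{eq:hessian}
\partial_\eta^2f\;\partial_g^2f-(\partial_\eta\partial_gf)^2\,.
\end{equation}
This is positive at an extremum and negative at a saddle.

Thus the sum in (\ref{eq:count}) is the signed number of passages of $\varphi$ through $\frac\pi2+\pi\ZZ$, and $e-s$ is the same number for $\alpha$. On each component $A$ the difference of these two numbers is $\iota(A)$.
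\qed

\section{Real solutions of systems with five monomials.}
\label{sec:five}

\para{}\label{conic}
Now let $n=2$, so that $J$ is a conic and there are at most ten poles. By Proposition \ref{prop:generic} each $\psi_j$ has exactly one critical point $c_j$. It is real and lies on $J$. By (\ref{eq:velocity}) the derivative of $\psi_j$ along $J$ is the product of $K$ and a factor which vanishes exactly at $c_j$. Since $d\psi_j|_J$ has six zeros, \emph{there are at most five cusps in all cells together}. As in \ref{translation} we may assume that $\varphi-\alpha\notin\pi\ZZ$ at the cusps and at the points $c_j$.

\para{ Proposition.}\label{prop:arc bound}
\textit{Let $A$ be an arc with $\kappa$ cusps. Then $\iota(A)\leq\kappa+3$. Moreover $\iota(A)\leq\kappa+1$, unless $c_1,\ldots,c_5$ all lie on $A$ and each $c_j$ is a saddle of $\psi_j$.}

\proof
At a point where $\varphi-\alpha=\nu\pi$ with $\nu\in\ZZ$, the velocity $d\Psi/dt$ is a non-zero multiple of $\Psi$. We call the point \emph{outward} or \emph{inward} according as this multiple is positive or negative. Its sign is that of $(-1)^\nu K$. The same makes sense, as a limit, at the ends of $A$. The initial end is inward and the final end is outward.

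We may assume $r=\iota(A)>0$. Choose $t_0<\ldots<t_r$, with $t_0$ and $t_r$ the ends of $A$, such that $\varphi-\alpha$ increases by $\pi$ from each $t_i$ to the next. Suppose that $a$ of these $r$ steps join points of the same type and that $b$ of them go from an outward to an inward point. Then $b+1$ steps go from an inward to an outward point, and $r=a+2b+1$. On each of the $a$ steps $K$ changes sign an odd number of times. On each of the $b$ steps it changes sign an even number of times. Call one of these $b$ steps a \emph{loop} if $K$ does not change sign on it. Then
$$
r\,\leq\,\kappa+1+2\,\sharp\{\textrm{loops}\}\,.
$$

Consider a loop and an index $j$. The function $|\psi_j|$ is increasing at the beginning of the loop and decreasing at its end, and on the loop $d\psi_j/dt$ can change sign only at $c_j$. So $c_j$ lies in the interior of the loop, and $\psi_j$ has no zero on the loop. In particular there is at most one loop.

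On the loop, therefore, $\varphi$ never passes the direction of the line in $\LL^\vee$ annihilated by $\beta^{(j)}$, while $\alpha$ passes it exactly once, at $c_j$. Since $\varphi-\alpha$ increases by $\pi$, the angle $\alpha$ is decreasing at $c_j$. The computation (\ref{eq:hessian}), with $f=\psi_j$, shows that $c_j$ is a saddle.
\qed

\para{ Theorem.}\label{thm:real}
\textit{Consider two real Laurent polynomials in two variables with a total of five monomials, and assume that the differences of the exponents generate $\ZZ^2$. Then they have at most $17$ non-degenerate common zeros in $(\RR^*)^2$. If the exponents are not the vertices of a convex pentagon, they have at most $15$.}

\proof
The zeros in the quadrant with signs $\eta\in\{\pm1\}^2$ are the solutions of (\ref{eq:system}) with $\epsilon_i=\eta^{\va_i}$. By the assumption on the exponents these four sign vectors form a subgroup $H$ of order $4$ in $\{\pm1\}^5/\{\pm1\}$. We keep $H$ fixed and perturb $C$ and $\cA$ as in \ref{log forms}. We must bound the number $S$ of zeros of $\Psi$ in the union $U$ of the at most four cells $\Delta_\epsilon$ with $\epsilon\in H$.

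If $J$ does not meet $U$, then $S\leq4$ by Theorem \ref{thm:rotation}. If $J$ is a closed curve in one cell, then $\psi_5$ has at most six zeros on $J$. So $\varphi$ passes the direction annihilated by $\beta^{(5)}$ at most six times, and $\alpha$ passes it once. Hence $\iota(J)\leq7$ and $S\leq11$.

In the remaining case $J\cap U$ consists of $k\geq1$ arcs with a total of $\kappa\leq5$ cusps. We claim that
\begin{equation}\label{eq:eleven}
k+\kappa\,\leq\,11\,.
\end{equation}
Let $F\simeq(\ZZ/2\ZZ)^2$ be the quotient of $\{\pm1\}^5/\{\pm1\}$ by $H$, written additively. Let $h_i\in F$ be the class of the $i$-th sign change. The $h_i$ generate $F$ and have sum $0$. So at most two of them vanish, and if two vanish, the other three are distinct. Label each pole on $L_i$ with $h_i$.

The set $J\setminus U$ has $k$ components, and in each of them the labels add up to $0$. A component either is a single pole with label $0$, or is an interval whose end points have non-zero labels. If at most one $h_i$ vanishes, at most two components are single poles. Then $k\leq6$, and (\ref{eq:eleven}) holds.

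If two $h_i$ vanish, there are at most four single poles and at most three intervals. So we need only consider $k=7$. Then each of the three intervals contains exactly two poles, and these lie on the same line $L_i$. For $j\neq i$ the function $\psi_j$ tends to the same infinity at both ends. So the interval contains a cusp, or else it contains all four points $c_j$ with $j\neq i$. The latter can happen for only one interval. Thus at least two cusps lie outside $U$, and $k+\kappa\leq10$. This proves (\ref{eq:eleven}).

At most one arc contains $c_1,\ldots,c_5$. So Theorem \ref{thm:rotation} and Proposition \ref{prop:arc bound} give $S\leq4+k+\kappa+2\leq17$.

Finally suppose that one of the original exponents lies in the convex hull of the others. As in the proof of Theorem \ref{thm:signs} we can choose the perturbation so that some $\beta^{(j)}$ has only one negative entry. By Corollary \ref{cor:saddles} the point $c_j$ is then not a saddle. Hence $S\leq4+k+\kappa\leq15$.
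\qed

\para{ Example.}\label{ex:fourteen}
We construct a system as in Theorem \ref{thm:real} with at least $14$ non-degenerate real solutions. For signs $\epsilon,\epsilon'$ and a constant $c$ with $2.9503<c<2.9509$ consider, for $u,y>0$,
\begin{equation}\label{eq:example}
\begin{array}{rcl}
uy^3-\epsilon\,uy^{-3}-y^2+\epsilon'y^{-2}&=&0\,,\\[.5ex]
uy^3+\epsilon\,uy^{-3}-4y^2-4\epsilon'y^{-2}+c\,u^{-201/100}&=&0\,.
\end{array}
\end{equation}
For $y>1$ put $w=y^{-2}$ and $R=(1-\epsilon'w^2)/(1-\epsilon w^3)$. The first equation says $u=R\sqrt w$. The second one then becomes $\Phi(w)=c$, with
$$
\Phi(w)\,=\,(wR^2)^{1/200}\,R^2\,\bigl(4+4\epsilon'w^2-R\,(1+\epsilon w^3)\bigr)\,.
$$
One finds the following values of $\Phi$.
$$
\begin{array}{c|cccc}
(\epsilon,\epsilon')&w\to0&w=0.07&w=0.5&w\to1\\ \hline
(+,+)&0&2.956\ldots&2.9502\ldots&2.9509\ldots\\
(-,+)&0&2.953\ldots&&0\\
(+,-)&0&2.966\ldots&&-\infty\\
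(-,-)&0&2.963\ldots&&0
\end{array}
$$
The last two entries of the first row are $\frac{1017}{343}(\frac{18}{49})^{1/200}$ and $\frac{80}{27}(\frac49)^{1/200}$.

Each of the last three rows gives two solutions. The first row gives three, and the symmetry $y\mapsto y^{-1}$ gives three more. For $(\epsilon,\epsilon')=(+,+)$ the first equation also holds on the line $y=1$. There the second equation reads $u^{201/100}(8-2u)=c$, and it has a root in $(0,1)$ and a root in $(1,4)$. Neither root is $u=\frac23$, where the curve defined by the first equation is singular. So for general $c$ all these solutions are non-degenerate. Their number is $8+2+2+2=14$. The eight solutions for $(+,+)$ realize the maximum found in \cite{WW}.

Let $\va_1,\ldots,\va_5$ be the exponents of $uy^3$, $uy^{-3}$, $y^2$, $y^{-2}$, $u^{-201/100}$. For a large integer $M$ replace them by
$$
200M\va_1,\quad 200M\va_2+(1,0),\quad 200M\va_3,\quad 200M\va_4+(0,1),\quad 200M\va_5\,,
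$$
and keep the coefficients of (\ref{eq:example}) for $(+,+)$. All vectors $200M\va_i$ have even integer entries. After the substitution $u=|x_1|^{200M}$, $y=|x_2|^{200M}$ the new system in the quadrant with signs $(\epsilon,\epsilon')$ is a small perturbation of (\ref{eq:example}). So it has at least $14$ non-degenerate real solutions.

The differences of the new exponents generate a subgroup of odd index in $\ZZ^2$. Taking the monomials for a basis of this subgroup as new variables is a diffeomorphism of $(\RR^*)^2$, and it makes the support primitive. The points $\va_3$ and $\va_4$ lie in the interior of the triangle with vertices $\va_1,\va_2,\va_5$, and for large $M$ the same holds for the new exponents.

\para{ Conclusion.}
\textit{For two equations in two variables with five monomials and primitive support, the maximal number of non-degenerate solutions in $(\RR^*)^2$ is at least $14$ and at most $17$. Over the supports which are not the vertex set of a convex pentagon the maximum is $14$ or $15$.}

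\begin{thebibliography}{99}

\bibitem{AG} N. Alon, E. Gy\H{o}ri, \textit{The number of small semispaces of a finite set of points in the plane}, J. Combin. Theory Ser. A 41 (1986), 154--157.

\bibitem{BBS} D. J. Bates, F. Bihan, F. Sottile, \textit{Bounds on the number of real solutions to polynomial equations}, Int. Math. Res. Not. (2007); arXiv:0706.4134.

\bibitem{BeBS} B. Bertrand, F. Bihan, F. Sottile, \textit{Polynomial systems with few real zeroes}, Math. Z. 253 (2006), 361--385.

\bibitem{B1} F. Bihan, \textit{Polynomial systems supported on circuits and dessins d'enfants}, J. London Math. Soc. 75 (2007), 116--132.

\bibitem{B2} F. Bihan, \textit{Descartes' rule of signs for polynomial systems}, arXiv:2610.06435.

\bibitem{B3} F. Bihan, \textit{Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674.

\bibitem{BDF} F. Bihan, A. Dickenstein, J. Forsg{\aa}rd, \textit{Optimal Descartes' rule of signs for systems supported on circuits}, arXiv:2010.09165.

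\bibitem{BS} F. Bihan, F. Sottile, \textit{New fewnomial upper bounds from Gale dual polynomial systems}, Moscow Math. J. 7 (2007), no. 3; arXiv:math/0609544.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan, B. Sturmfels, \textit{The maximum likelihood degree}, Amer. J. Math. 128 (2006), 671--697.

\bibitem{EH} B. El Hilany, \textit{Constructing polynomial systems with many positive solutions using tropical geometry}, arXiv:1703.02272.

\bibitem{K} A. G. Khovanskii, \textit{Fewnomials}, Translations of Mathematical Monographs 88, Amer. Math. Soc., 1991.

\bibitem{L} H. I. Levine, \textit{Mappings of manifolds into the plane}, Amer. J. Math. 88 (1966), 357--365.

\bibitem{V} A. Varchenko, \textit{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. 97 (1995), 385--401.

\bibitem{WW} M. Wang, J. Wang, \textit{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.

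\end{thebibliography}

\end{document}
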